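\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\Mob}{\textup{M\"ob}}
\newcommand{\K}{\kappa}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
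\newtheorem{remark}[theorem]{Remark}

\title[Free cumulants of all orders and genera]{Free cumulants of all orders and all genera of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo and Munoz George found the large $N$ limit of the higher order free cumulants of a complex Wigner matrix. We determine the whole $1/N$ expansion, for families of real or complex Wigner matrices. The generating functions in genus $0$ and $\frac12$ are given in closed form. In every higher genus the generating function is a rational function of finitely many explicit series, apart from one logarithm in genus $1$. We find the optimal rate of decay of each free cumulant. We also find the exact order at which independent Wigner matrices stop being asymptotically free. They are free of all orders if and only if at most one of them is non-Gaussian.
\end{abstract}

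\maketitle

\section{Introduction and main results}\label{S:intro}

The semi-circle law retains only the variance of the entries of a Wigner matrix. The other cumulants of the entries reappear in two places: in the joint cumulants of $r$ traces, and in the corrections of size $N^{-k}$ to their limits. Free probability has a notion of cumulant for each pair $(r,k)$. The free cumulants of order $r$ are due to Collins, Mingo, \'Sniady and Speicher \cite{CMSS}. Their extension to genus $k/2$ is due to Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS}, who were led to it by topological recursion. In this paper we study these cumulants for Wigner matrices, for every $r$ and every $k$.

The earlier computations lie along the two axes. For $k=0$, the covariance of two traces was found by Khorunzhy, Khoruzhenko and Pastur \cite{KKP}, and for several matrices by Male, Mingo, P\'ech\'e and Speicher \cite{MMPS}. Mingo and Munoz George treated $r=3$ in \cite{MM3} and every $r$ in \cite{MM}, the latter for one complex matrix with $R$-diagonal entries. For $r=1$, the first correction was found by Enriquez and M\'enard \cite{EM}. Gurrola-Viramontes and Mingo \cite{GM} recently extended it to independent matrices and their transposes, and expressed it through infinitesimal free cumulants. In related work, Bao and Munoz George \cite{BM} bound the cumulants of traces of polynomials in Wigner and deterministic matrices. Buc-d'Alch\'e and Hiesmayr \cite{BH} expand in planar maps the leading order of a unitary integral close to our \eqref{E:Z}.

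Our model is the following.

\begin{definition}\label{D:model}
Fix $d\geq1$. In the \emph{unitary case} let $\theta=1$, $\mathbb U_N=U(N)$ and $\mathbb V=\mathbb C^d$. In the \emph{orthogonal case} fix signs $\epsilon_1,\dots,\epsilon_d$ and let $\theta=\frac12$, $\mathbb U_N=O(N)$ and $\mathbb V=\{x\in\mathbb C^d:\bar x^a=\epsilon_ax^a\}$. Let $\cH_N$ be the space of $d$-tuples of self-adjoint $N\times N$ matrices whose entries at each position form a vector of $\mathbb V$. A \emph{Wigner family} is a random $X=(X_1,\dots,X_d)\in\cH_N$, with $X_a=N^{-1/2}(x^a_{ij})$, such that
\begin{itemize}
\item[$\diamond$] the vectors $x_{ij}$, $i\leq j$, are independent, and their laws do not depend on $N$;
\item[$\diamond$] for $i<j$ they are copies of a vector $x$ with finite moments;
\item[$\diamond$] $\bar x$ and $\zeta x$, for $\zeta\in\mathbb U_1$, have the same moments as $x$;
\item[$\diamond$] the vectors $x_{ii}$ are centred Gaussian with covariance matrix $C/\theta$.
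\end{itemize}
When $d=1$ we write $\beta_{2n}=k_{2n}(x,\bar x,\dots,x,\bar x)$, where $k_n$ is the classical cumulant.
\end{definition}

The model of \cite{MM} is the unitary case with $d=1$ and $C=\beta_2$. The orthogonal case contains the real symmetric families, for which all $\epsilon_a=1$. After separating real and imaginary parts, it also contains the complex matrices whose off-diagonal law is merely symmetric about both axes. The matrices $X_a$ need not be independent of each other.

For a word $w=a_1\cdots a_n$ in the letters $1,\dots,d$, put $X_w=X_{a_1}\cdots X_{a_n}$ and $|w|=n$. Let $w_1,\dots,w_r$ be non-empty words of lengths $m_1,\dots,m_r$, with concatenation $a_1\cdots a_m$, and let $\gamma=(1,\dots,m_1)\cdots(m-m_r+1,\dots,m)$. Let $\widetilde X^a=UX_aU^*$, where $U$ is Haar distributed on $\mathbb U_N$ and independent of $X$. For $N\geq m$ the \emph{fluctuation moments} and the \emph{free cumulants} are
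\begin{align}
\alpha^{(N)}(w_1,\dots,w_r)&=N^{r-2}k_r(\Tr X_{w_1},\dots,\Tr X_{w_r}),\notag\\
\K^{(N)}(w_1,\dots,w_r)&=N^{m+r-2}k_m\big(\widetilde X^{a_1}_{1,\gamma(1)},\dots,\widetilde X^{a_m}_{m,\gamma(m)}\big).\label{E:kappa}
\end{align}
When $d=1$ we write $\alpha^{(N)}_{m_1,\dots,m_r}$ and $\K^{(N)}_{m_1,\dots,m_r}$. The two collections determine each other through \eqref{E:momcum} below. We will see that $\K^{(N)}=\sum_{k\geq0}N^{-k}\K^{[k]}$. In the unitary case $\K^{[0]}$ is the higher order free cumulant of \cite{CMSS}, and $\K^{[k]}$ is the free cumulant of genus $k/2$ of \cite{BCGLS}. For the orthogonal case compare \cite{R,CM}.

The main theorem of \cite{MM} says that in their model $\K^{[0]}$ vanishes unless it has an even number $u$ of indices $1$, some number $v$ of indices $2$, no other index, and $(u,v)\neq(2,0)$. In that case
\begin{equation}\label{E:MM}
\K^{[0]}_{1,\dots,1,2,\dots,2}=(-1)^{u/2}\frac{u!}{2^{u/2}(u/2)!}\,\delta_{v+u/2},
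\end{equation}
where $\delta_n$ is defined by a recursion over partitioned permutations. To state our results we need some formal power series.

\begin{notation}\label{N:series}
For $A\in\cH_N$ let $p_w=\tr(A_w^*)$, where $\tr=N^{-1}\Tr$. We regard the $p_w$ as indeterminates of degree $|w|$. They are unchanged by a rotation of $w$, and in the orthogonal case a reversal of $w$ multiplies $p_w$ by the product of the signs of its letters. Let $\cR$ be the ring of power series in the $p_w$, and let
\[
F_k=\sum_{r\geq1}\frac{\theta^{r-1}}{r!}\sum_{w_1,\dots,w_r}\K^{[k]}(w_1,\dots,w_r)\prod_{i=1}^r\frac{p_{w_i}}{|w_i|}.
\]
Let $\mathring p_w$ be $p_w$ with each $A_a$ replaced by $\mathring A_a=A_a-p_a$. Put
\[
s_{ab}=\mathring p_{ab},\qquad f_{abc}=\mathring p_{abc},\qquad f_{abce}=\mathring p_{abce}-s_{ab}s_{ce}-s_{ae}s_{bc}.
\]
These form matrices $s$, $f_3=(f_{a,bc})$ and $f_4=(f_{ab,ce})$ of sizes $d\times d$, $d\times d^2$ and $d^2\times d^2$.

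For a symmetric $d\times d$ matrix $R$ consider the tilted expectation
\[
\E_R(\varphi(x))=\E\big(\varphi(x)e^{\theta x^*Rx}\big)\big/\E\big(e^{\theta x^*Rx}\big),
\]
as a formal series in $R$. From now on $R=s+O(s^2)$ is the unique solution of
\begin{equation}\label{E:saddle}
s=R+R\Sigma R,\qquad \Sigma=\E_R(xx^*),
\end{equation}
and
\begin{gather*}
P=(1+\Sigma R)^{-1},\qquad T=P\Sigma,\qquad \ell=\theta^{-1}\log\E\big(e^{\theta x^*Rx}\big)+\log\det P,\\
D=(C-T_+)\big(1-s(C-T_+)\big)^{-1}.
\end{gather*}
Here $T_+$ is $T$ with the rows and columns for which $\epsilon_a=-1$, if there are any, replaced by $0$.

Let $y$ be the formal random vector whose cumulants of orders $1$ and $2$ vanish, and whose other cumulants are those of $Px$ under $\E_R$. Let $y_1,y_2,y_3$ be independent copies of $y$. Define a $d^2\times d^2$ matrix $B$ and two scalars by
\begin{gather*}
B_{ab,ce}=\E(y^a\bar y^by^c\bar y^e),\qquad \Delta=\det\big(1-\theta B(f_4+f_3^{\mathsf T}Df_3)\big),\\
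\Theta=\E\Big[\Big(\theta\sum_{a,b,c}f_{abc}\,(y_1^ay_2^by_3^c+\bar y_3^a\bar y_2^b\bar y_1^c)\Big)^4\Big].
\end{gather*}
\end{notation}

\begin{theorem}\label{T:main}
For a Wigner family, every $\K^{(N)}(w_1,\dots,w_r)$ is, for large $N$, a rational function of $N$ that is bounded at infinity. Its expansion satisfies
\begin{align*}
F_0&=\frac12\sum_{a,b}C_{ab}\,p_ap_b+\frac12\big(\Tr(Ts)+\ell\big),\\
F_1&=-\frac\ell2-\frac1{2\theta}\log\Big(\Delta\det\big(1-s(C-T_+)\big)\Big)-\frac14\Tr(Bf_4)+\frac{\Theta}{144\,\theta}.
\end{align*}
Moreover there is a second determinant $\Delta'$, a polynomial in $B$, $D$ and the $\mathring p_w$ with $|w|\leq4$, such that for every $k\geq2$ the series
\[
F_k-\mathbf 1_{k=2}\,\frac1{2\theta}\log\frac{\Delta}{\Delta'}
\]
is a polynomial in $1/\Delta$, $1/\Delta'$, the entries of $D$, the cumulants of $y$, and the $\mathring p_w$ with $|w|\leq4k$. This polynomial has rational coefficients and does not depend on the law of the entries.
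\end{theorem}

Thus in each genus one finite expression gives the free cumulants of all orders. For $k\geq2$ the proof produces it as a finite sum over diagrams, which we do not write out. Formula \eqref{E:MM} is contained in the case $k=0$, $d=1$; see \S\ref{SS:low}.

The vanishing statement of \cite{MM} has the following sharp form. Let
\[
\omega(n)=\max\big(\lceil n/2\rceil-2,\,0\big).
\]

\begin{theorem}\label{T:order}
Let $w_1,\dots,w_r$ have lengths $m_1,\dots,m_r$. If $m$ is odd then $\K^{(N)}(w_1,\dots,w_r)=0$. If $m$ is even and some $m_i\geq3$, then for every Wigner family
\[
\K^{(N)}(w_1,\dots,w_r)=O(N^{-k_*}),\qquad k_*=1+\Big\lceil\frac12\sum_{i=1}^r\omega(m_i)\Big\rceil.
\]
The exponent is optimal for each such $(m_1,\dots,m_r)$. There is a single Wigner matrix with $\K^{[k_*]}_{m_1,\dots,m_r}\neq0$, both in the unitary case and in the real symmetric case.
\end{theorem}

Following \cite{CMSS}, we call $X_1,\dots,X_d$ \emph{asymptotically free of order $r$} if $\K^{[0]}(w_1,\dots,w_t)=0$ whenever $t\leq r$ and two different letters occur in $w_1\cdots w_t$.

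\begin{theorem}\label{T:free}
Let $X$ be a Wigner family in the unitary or in the real symmetric case, and suppose that $X_1,\dots,X_d$ are independent. Let $(\beta^a_{2n})_n$ be the cumulants of $x^a$, and let $n_a=\inf\{n\geq2:\beta^a_{2n}\neq0\}\in[2,\infty]$. Then $X_1,\dots,X_d$ are asymptotically free of order $r$ if and only if
\[
r<n_a+n_b\qquad\text{for all }a\neq b.
\]
In particular they are always free of order $3$, and they are free of all orders if and only if at most one $x^a$ is non-Gaussian.
\end{theorem}

The proof of Theorem \ref{T:main} starts from an exact identity that replaces $X$ by a formal Wigner family whose off-diagonal entries have variance zero. It uses an exponential tilt by a quadratic form. This is Cram\'er's device, and it is used for spherical integrals in \cite{CDG,BH}. After the replacement every edge that is not a loop has multiplicity at least four, and Foster's theorem on effective resistances bounds the power of $N$. The diagrams that can grow without losing a power of $N$ are then summed by a Hubbard--Stratonovich transformation.

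The paper is arranged as follows. Section \ref{S:PP} recalls the moment-cumulant relation at finite $N$, and Section \ref{S:graph} contains the resistance estimates. In Section \ref{S:exp} we prove Theorem \ref{T:main} and the upper bound of Theorem \ref{T:order}. In Section \ref{S:lead} we prove that the bound is optimal, prove Theorem \ref{T:free}, and compute examples.

\section{Partitioned permutations and free cumulants of all genera}\label{S:PP}

The results of this section are essentially known; see \cite{C,CMSS,BCGLS} for the unitary group and \cite{Z,R} for the orthogonal group. We give proofs that cover both groups in our normalization. Here $X$ is any random element of $\cH_N$ with finite moments.

We will often use the formula of Leonov and Shiryaev \cite{LS}. It says that a joint cumulant of products is the sum, over the partitions of the set of all factors that connect the products, of the product of the cumulants of the blocks.

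\subsection{The generating function}

Think of an entry $\widetilde X^a_{ij}$ as an oriented \emph{side} with letter $a$, whose two ends carry the indices $i$ and $j$. A \emph{polygon structure} $\fp$ on $m$ sides is a pairing of their $2m$ ends. In the unitary case we require heads to be paired with tails, so that $\fp$ is a permutation. Joining paired ends produces $\#(\fp)$ polygons. Let $\K^{(N)}(\fp)$ be \eqref{E:kappa} evaluated at the words read around these polygons, multiplied by $\epsilon_a$ for each side with letter $a$ that is read backwards. For $m\leq N$,
\begin{equation}\label{E:entries}
k_m\big(\widetilde X^{a_1}_{i_1j_1},\dots,\widetilde X^{a_m}_{i_mj_m}\big)=\sum_{\fp}N^{2-\#(\fp)-m}\K^{(N)}(\fp)\,\delta_\fp,
\end{equation}
where $\delta_\fp$ is $1$ if paired ends carry equal indices and $0$ otherwise. Indeed, the left side is a $\mathbb U_N$-invariant tensor. By the first fundamental theorem of invariant theory \cite{W} it is a linear combination of the $\delta_\fp$. The coefficient of $\delta_\fp$ is found by choosing indices that agree only at paired ends.

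For $A\in\cH_N$ define, as a formal series in the entries of $A$,
\begin{equation}\label{E:Z}
Z(A)=\E\exp\Big(\theta N\sum_a\Tr(A_aUX_aU^*)\Big).
\end{equation}

\begin{lemma}\label{L:gen}
In degrees at most $N$, an element of $\cR$ is determined by its values on $\cH_N$, and
\[
\log Z(A)=\theta N^2\sum_{r\geq1}\frac{\theta^{r-1}}{r!}\sum_{w_1,\dots,w_r}\K^{(N)}(w_1,\dots,w_r)\prod_{i=1}^r\frac{p_{w_i}}{|w_i|}.
\]
\end{lemma}

\begin{proof}
The product of entries $\prod_u(A_{a_u})_{\gamma(u),u}$ occurs in $p_{w_1}\cdots p_{w_r}$, if this monomial is non-zero in $\cR$, and in no other monomial. This gives the first claim.

The part of $\log Z$ of degree $m$ is $(\theta N)^m/m!$ times the contraction of \eqref{E:entries} with $\prod_u(A_{a_u})_{j_ui_u}$. For given $m_1,\dots,m_r$, there are $m!\,\theta^{-m}$ ways to place and orient the sides along $r$ ordered, rooted and directed polygons of these lengths. Each $\fp$ arises $r!\prod_i(m_i/\theta)$ times in this way. The formula follows.
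\end{proof}

From now on, an identity in $\cR$ is meant in each fixed degree for all large $N$.

\subsection{The moment-cumulant relation}

Expand the traces in $\alpha^{(N)}$ in the entries of $\widetilde X$. The Leonov--Shiryaev formula and \eqref{E:entries} give
\begin{equation}\label{E:momcum}
\alpha^{(N)}(w_1,\dots,w_r)=\sum_{(\cU,\fp)}N^{-2g}\prod_{J\in\cU}\K^{(N)}(\fp|_J).
\end{equation}
Here $\cU$ is a partition of the sides with $\cU\vee\gamma=1_m$, and each polygon of $\fp$ lies in a block of $\cU$. To describe $g$, glue the polygons of $\fp$ to those of $\gamma$ along their common sides. This gives a closed surface with, say, $v$ vertices and $c$ components. Its Euler characteristic is $v-m+r+\#(\fp)$, and
\begin{align*}
2g&=m+2-r-v+\#(\fp)-2\#(\cU)\\
&=\big[2c-(v-m+r+\#(\fp))\big]+2\big[\#(\fp)-\#(\cU)-c+1\big].
\end{align*}
The first bracket is non-negative, and vanishes exactly when all components are spheres. The second is the cycle rank of a connected bipartite graph, in which each polygon of $\fp$ joins its block of $\cU$ to its component. Hence $g\geq0$.

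In the unitary case the terms with $g=0$ are the non-crossing partitioned permutations, as in \cite[\S2]{MM}. When $r=1$ the terms with $g=0$ are, for both groups, those of the usual moment-cumulant formula over $\NC(m)$.

\begin{lemma}\label{L:invert}
For large $N$, each $\K^{(N)}(w_1,\dots,w_r)$ is a universal polynomial in the $\alpha^{(N)}$, homogeneous of total word length $m$. Its coefficients lie in $\mathbb Q(N)$ and are bounded at infinity.
\end{lemma}

\begin{proof}
The terms of \eqref{E:momcum} with $\#(\cU)>1$ involve only cumulants of total length less than $m$. Consider a term with $\#(\cU)=1$ and $g=0$. It has $\#(\fp)=c\leq r$. If $\#(\fp)=r$, then $v=m$, which forces $\fp=\gamma$. So \eqref{E:momcum} is a linear system for the cumulants of total length $m$, whose matrix is polynomial in $1/N$ and unitriangular at $1/N=0$. We conclude by induction on $m$.
\end{proof}

For a Wigner family, $\alpha^{(N)}$ is a Laurent polynomial in $N$ when $m$ is even. Both $\alpha^{(N)}$ and $\K^{(N)}$ vanish when $m$ is odd, since $X$ and $-X$ have the same moments. Thus $\K^{(N)}$ is rational in $N$.

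Applying the two lemmas to a deterministic tuple gives the following.

\begin{corollary}\label{C:haar}
For $A,Y\in\cH_N$ let $H(A,Y)=\log\E\exp(\theta N\sum_a\Tr(U^*A_aUY_a))$. Then $H(A,Y)=H(Y,A)$, and
\begin{equation}\label{E:H}
H(A,Y)=\sum_{r\geq1}\sum_{\eta\geq0}\sum_{w_1,\dots,w_r}N^{2-r-\eta}\,c_\eta(w_1,\dots,w_r)\prod_{i=1}^r\Tr Y_{w_i},
\end{equation}
where $c_\eta(w_1,\dots,w_r)$ is a polynomial over $\mathbb Q$ in the $p_w$, homogeneous of degree $\sum_i|w_i|$. Moreover $c_0(w)$ is $\theta/|w|$ times the ordinary free cumulant, at $w$, of the moments $(p_w)_w$.
\end{corollary}

\section{Graph theory}\label{S:graph}

Our graphs are finite and may have loops and multiple edges. The \emph{multiplicity} of an edge is the number of edges with the same endpoints. A \emph{triangle} is a cycle through three distinct vertices, and two triangles are different if their vertex sets are.

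Make each edge a unit resistor, and let $\rho(e)$ be the effective resistance between the endpoints of $e$. For a loop $\rho(e)=0$. We use two classical facts \cite{F,LP}. By Rayleigh's principle, deleting edges does not decrease an effective resistance. By Foster's theorem,
\begin{equation}\label{E:Foster}
\sum_e\rho(e)=\#(\text{vertices})-\#(\text{connected components}).
\end{equation}

\begin{lemma}\label{L:res}
Suppose that every edge that is not a loop has multiplicity at least $4$.
\begin{enumerate}[label=(\roman*)]
\item $\rho(e)\leq\frac14$ for all $e$, and $\rho(e)\leq\frac16$ if $e$ has multiplicity at least $6$.
\item If $e$ lies on a cycle through $n\geq3$ distinct vertices, then $\rho(e)\leq\frac{n-1}{4n}$.
\item If $e$ lies on a triangle, and either has multiplicity at least $6$ or lies on a second triangle, then $\rho(e)\leq\frac18$.
\item The sum of $\rho$ along a closed walk of length $n$ is at most $\frac12\lfloor n/2\rfloor$.
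\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii) keep only the edges mentioned and those parallel to them. The conductance between the endpoints of $e$ is then at least $4$ or $6$ in (i), at least $4+\frac4{n-1}$ in (ii), and at least $6+2$ or $4+2+2$ in (iii).

For even $n$, (iv) follows from (i). A closed walk of odd length contains a loop or a cycle through at least three distinct vertices. By (i) and (ii) its sum is at most $(n-1)/4$.
\end{proof}

\section{Asymptotic expansion of the free cumulants}\label{S:exp}

From now on $X$ is a Wigner family. By a \emph{formal random vector} we mean a unital linear functional $\E$ on polynomials, with values in a ring of power series. It may be specified by its cumulants or by its Laplace transform. No positivity is required.

\subsection{Reduction to variance zero}

Let $Y=N^{-1/2}(y_{ij})$ be the formal random element of $\cH_N$ whose entries on and above the diagonal are independent, with $y_{ij}$ a copy of $y$ for $i<j$, and $y_{ii}$ centred Gaussian with covariance $D/\theta$. The vector $y$ inherits the symmetries of $x$. So its odd cumulants vanish, and $y_{ji}=\bar y_{ij}$ is also a copy of $y$. Put
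\[
S(Y)=H(\mathring A,Y)-\frac{\theta N}2\sum_{a,b}s_{ab}\Tr(Y_aY_b).
\]

\begin{proposition}\label{P:reduce}
We have the exact identity
\begin{multline*}
\log Z(A)=\frac{\theta N^2}2\Big(\sum_{a,b}C_{ab}p_ap_b+\Tr(Ts)\Big)+\theta\binom N2\ell\\
-\frac N2\log\det\big(1-s(C-T_+)\big)+\log\E\,e^{S(Y)}.
\end{multline*}
\end{proposition}

\begin{proof}
Give $\cH_N$ the inner product $\langle z,z'\rangle=\theta\sum_a\Tr(z_az'_a)$, and let $d\times d$ matrices act on the letter $a$. For $t\in\mathbb V$ let $\phi(t)=\E\,e^{2\theta\re t^*x}$.

\smallskip
\noindent\textbf{Step 1. We integrate over $X$ and tilt.} Let $z=\sqrt N\,U^*\mathring AU$. Replacing $\mathring A$ by $A$ adds the vector $\sqrt N(p_a)_a$ to each $z_{ii}$. Since $\sum_iz_{ii}=0$ and the diagonal of $X$ is Gaussian,
\begin{equation}\label{E:shift}
\log Z(A)=\frac{\theta N^2}2\sum_{a,b}C_{ab}p_ap_b+\log Z(\mathring A).
\end{equation}
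The quantity $\langle z,Tz\rangle=\theta N^2\Tr(Ts)$ does not depend on $U$. Hence
\begin{gather*}
Z(\mathring A)=e^{\theta N^2\Tr(Ts)/2}\,\E\,\Psi(z),\\
\Psi(z)=\prod_{i<j}\phi(z_{ij})e^{-\theta z_{ij}^*Tz_{ij}}\prod_ie^{\frac\theta2z_{ii}^*(C-T_+)z_{ii}}.
\end{gather*}

\smallskip
\noindent\textbf{Step 2. We split off the Gaussian part of $z$.} Let $g$ and $z'$ be independent formal random elements of $\cH_N$ with Laplace transforms
\[
\E\,e^{\langle g,t\rangle}=e^{\langle t,st\rangle/2},\qquad\E\,e^{\langle z',t\rangle}=e^{S(t/\sqrt N)}.
\]
By the definition of $S$, the sum $g+z'$ has the same moments as $z$. The moments of order $n$ of $z$, $g$ and $z'$ have degree $n$ in $A$, so any power series in these variables has a well defined expectation. Therefore $\E\,\Psi(z)=\E\,\Psi_s(z')$, where $\Psi_s(t)=\E\,\Psi(t+g)$.

\smallskip
\noindent\textbf{Step 3. We compute $\Psi_s$.} Since $\bar x$ and $x$ have the same moments, $\Sigma$ is symmetric. In the orthogonal case $s$, $\Sigma$, $R$, $P$ and $T$ vanish at the positions with $\epsilon_a\neq\epsilon_b$, so they act on $\mathbb V$. The matrix $T=\Sigma(1+R\Sigma)^{-1}$ is symmetric, and \eqref{E:saddle} gives
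\[
Ts=\Sigma R,\qquad P=(1+Ts)^{-1},\qquad R=sP,\qquad PT=P\Sigma P^{\mathsf T}.
\]
The entries of $g$ on and above the diagonal are independent, and $\E(g_{12}g_{12}^*)=s$. For fixed $x,t\in\mathbb V$, completing the square gives
\[
\E\,e^{2\theta\re x^*(t+g_{12})-\theta(t+g_{12})^*T(t+g_{12})}=(\det P)^\theta\,e^{\theta(x^*Rx+2\re t^*Px-t^*PTt)}.
\]
This holds for small positive definite $s$, and hence as an identity of power series. Averaging over $x$, the factor of $\Psi_s$ at an off-diagonal position is
\begin{equation}\label{E:psi}
\begin{split}
\psi(t)&:=\E\big(\phi(t+g_{12})e^{-\theta(t+g_{12})^*T(t+g_{12})}\big)\\
&\phantom{:}=e^{\theta\ell}\,\E_R\big(e^{2\theta\re t^*Px}\big)e^{-\theta t^*P\Sigma P^{\mathsf T}t}=e^{\theta\ell}\,\E\,e^{2\theta\re t^*y}.
\end{split}
\end{equation}
In the last step the Gaussian factor removes exactly the second cumulants of $Px$. In the same way, the factor at a diagonal position is $\det(1-s(C-T_+))^{-1/2}e^{\theta t^*Dt/2}$. Thus
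\[
\Psi_s(t)=e^{\theta\ell\binom N2}\det\big(1-s(C-T_+)\big)^{-N/2}\,\E\,e^{\langle t,\sqrt NY\rangle}.
\]
Finally, integrating over $z'$ first gives $\E\,e^{\langle z',\sqrt NY\rangle}=\E\,e^{S(Y)}$.
\end{proof}

\subsection{Cells and diagrams}

\begin{definition}
A \emph{cell} is an expression
\[
c\,N^{2-r-\eta}\sum_{\mathbf i}\prod_{u=1}^m(Y_{a_u})_{\mathbf i(u),\mathbf i(\gamma(u))}.
\]
The $r$ cycles of $\gamma$ are its \emph{faces}, and the list of their lengths is its \emph{shape}. The map $\mathbf i$ assigns indices to the $m$ corners, with a prescribed pattern of coincidences inside each face. The coefficient $c\in\cR$ is homogeneous of degree $m$.
\end{definition}

By \eqref{E:H}, $S$ is a sum of cells, finitely many for each $(m,\eta)$. There is no cell of shape $(1)$, because $\mathring p_a=0$. There is no cell of shape $(2)$ with $\eta=0$, because it has been subtracted.

We next extract a quadratic form from $S$. Define $\xi_i$, with $d+d^2$ coordinates, by
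\[
\xi_i^a=\sqrt N\,(Y_a)_{ii},\qquad\xi_i^{ab}=\sqrt N\sum_{j\neq i}(Y_a)_{ij}(Y_b)_{ji}.
\]
Consider the following terms of $S$ with $\eta=0$.
\begin{itemize}
\item[$\diamond$] In $\frac{\theta N}3\sum f_{abc}\Tr(Y_aY_bY_c)$, the terms with exactly two distinct indices add up to $\theta\sum_i\sum f_{abc}\,\xi_i^a\xi_i^{bc}$.
\item[$\diamond$] In $\frac{\theta N}4\sum f_{abce}\Tr(Y_aY_bY_cY_e)$, take the terms with no diagonal entry in which two opposite indices agree. They add up to
\begin{equation}\label{E:fourfold}
\frac\theta2\sum_i\sum f_{abce}\,\xi_i^{ab}\xi_i^{ce}-\frac{\theta N}4\sum_{i\neq j}\sum f_{abce}(Y_a)_{ij}(Y_b)_{ji}(Y_c)_{ij}(Y_e)_{ji}.
\end{equation}
The second sum corrects for the terms in which both opposite pairs agree.
\item[$\diamond$] In the terms of shapes $(1,1)$, $(1,2)$ and $(2,2)$, substitute
\[
\Tr Y_a=N^{-1/2}\sum_i\xi^a_i,\qquad\Tr(Y_aY_b)=N^{-1/2}\sum_i\xi_i^{ab}+\sum_i(Y_a)_{ii}(Y_b)_{ii}.
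\]
\end{itemize}
Let $\Pi$ be the $N\times N$ projection with all entries $1/N$. Collecting the terms quadratic in $\xi$ gives
\begin{equation}\label{E:split}
S=\tfrac12\,\xi\cdot\mathbf Q\xi+S',\qquad\mathbf Q=Q\otimes I+Q_0\otimes\Pi,\qquad Q=\theta\begin{pmatrix}0&f_3\\f_3^{\mathsf T}&f_4\end{pmatrix}.
\end{equation}
The matrix $Q_0$ is symmetric, and its entries are homogeneous polynomials in the $\mathring p_w$ of degrees $2$, $3$ or $4$. The remainder $S'$ is again a sum of cells.

Introduce variables $h=(h_i)$ dual to $\xi=(\xi_i)$, and let
\[
\Gamma(h)=\log\E\exp\big(h\cdot\xi+S'(Y)\big).
\]
We count $\sum_ih_i^a\xi_i^a$ and $\sum_ih^{ab}_i\xi_i^{ab}$ as cells with $r=1$ and $\eta=\frac12$, which carry a coordinate of $h_i$ in place of $c$. Four kinds of cells will be called \emph{special}:
\begin{itemize}
\item[$\diamond$] the \emph{loop cells} $\sum_ih_i^a\xi_i^a$;
\item[$\diamond$] the \emph{digon cells} $\sum_ih_i^{ab}\xi_i^{ab}$;
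\item[$\diamond$] the \emph{triangle cells}, of shape $(3)$, with $\eta=0$ and three distinct indices;
\item[$\diamond$] the \emph{fourfold cells}, which form the second sum in \eqref{E:fourfold}.
\end{itemize}

Expand $\Gamma$ in joint cumulants of cells and apply the Leonov--Shiryaev formula. We get a sum over \emph{diagrams}. A diagram consists of a list of cells, the partition $\pi$ of all their corners according to equality of indices, and a partition $\tau$ of all their sides that connects the cells. As in \cite{MM}, we attach to it the quotient graph $G^\pi$, whose vertices are the blocks of $\pi$ and whose edges are the sides.

A diagram contributes only if each block of $\tau$ consists either of two loops at one vertex, or of an even number, at least $4$, of parallel edges that are not loops. We keep only these diagrams. In particular Lemma \ref{L:res} applies to $G^\pi$.

Let $\cA$ be the ring generated over $\mathbb Q$ by the $\mathring p_w$, the entries of $D$ and the cumulants of $y$. An \emph{average} is an expression $N^{-1}\sum_iq(h_i)$, with $q$ a monomial. In a diagram we sum over distinct indices for the vertices. By M\"obius inversion on partitions, its value is $N^\chi$ times a polynomial over $\cA$ in $1/N$ and in averages, where
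\begin{equation}\label{E:chi}
\chi=\#(\pi)+\sum_{\text{cells}}(2-r-\eta-m/2).
\end{equation}
Each face and each block of $\tau$ lies in one component of $G^\pi$, and $\tau$ connects the cells. Therefore
\begin{equation}\label{E:comp}
\#(\text{components of }G^\pi)\leq1+\sum_{\text{cells}}(r-1).
\end{equation}
Define the \emph{slack} of a cell in a diagram by
\[
\sigma=\eta-1+\frac m2-\sum_{\text{sides }e\text{ of the cell}}\rho(e).
\]

\begin{lemma}\label{L:slack}
Every diagram satisfies $\chi\leq1-\sum_{\text{cells}}\sigma$. A cell of shape $(m_1,\dots,m_r)$ has
\begin{equation}\label{E:slack}
\sigma\geq\eta-1+\frac12\sum_{i=1}^r\lceil m_i/2\rceil\geq0,
\end{equation}
and hence $\sigma\geq\omega(m)/2$. A cell that is not special has $\sigma\geq\frac14$.
\end{lemma}

\begin{proof}
The first claim follows by inserting \eqref{E:Foster} and \eqref{E:comp} into \eqref{E:chi}. The first inequality of \eqref{E:slack} is Lemma \ref{L:res}(iv). The second holds because the shapes $(1)$ and $(2)$ do not occur with $\eta=0$. Since $\sum_i\lceil m_i/2\rceil\geq\lceil m/2\rceil$, we get $\sigma\geq\omega(m)/2$.

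For a cell of $S'$, the middle term of \eqref{E:slack} is at least $\frac12$, unless $\eta=0$ and the shape is $(3)$, $(4)$, $(1,1)$, $(1,2)$ or $(2,2)$. After \eqref{E:split}, the non-special cells of this type that remain are the following.
\begin{itemize}
\item[$\diamond$] One face made of three loops. Here $\sigma=\frac12$.
\item[$\diamond$] One face of length $4$ containing a loop. The other three sides form a closed walk, so $\sigma\geq\frac12$.
\item[$\diamond$] One face through four distinct vertices. Here $\sigma\geq\frac14$ by Lemma \ref{L:res}(ii).
\item[$\diamond$] Two faces, one of them made of two loops. Here $\sigma\geq\frac12$.\qedhere
\end{itemize}
\end{proof}

We call a diagram \emph{exceptional} if it consists of two loop cells at one vertex, or two digon cells on one pair of vertices, or one fourfold cell, or four triangle cells on one triple of vertices. These diagrams have $\chi=1$.

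\begin{lemma}\label{L:finite}
Every diagram that is not exceptional has $\chi\leq\frac12$. For each $j$, only finitely many diagrams have $\chi\geq1-j/2$.
\end{lemma}

\begin{proof}
Call a cell of a diagram \emph{light} if $\sigma<\frac1{24}$, and \emph{heavy} otherwise. Light cells are special. Lemma \ref{L:res} restricts them further.
\begin{itemize}
\item[$\diamond$] The edges of a light triangle cell have multiplicity $4$ and lie on no other triangle. Otherwise $\sigma\geq\frac12-\frac18-\frac26=\frac1{24}$.
\item[$\diamond$] The edges of a light digon cell have multiplicity $4$ and lie on no triangle. Otherwise $\sigma\geq\frac12-\frac26$.
\item[$\diamond$] The edges of a light fourfold cell have multiplicity $4$. Otherwise $\sigma\geq1-\frac46$.
\end{itemize}
Join two light cells if they meet a common block of $\tau$, and call the resulting connected classes \emph{clusters}. By these restrictions, a cluster consists of at most two loop cells at one vertex, or at most two digon cells on one pair, or one fourfold cell, or at most four triangle cells on one triple.

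If there is no heavy cell, the diagram is a single cluster. The sizes of the blocks then force it to be exceptional. If there is a heavy cell, then $\chi<1$, and so $\chi\leq\frac12$ because $2\chi$ is an integer.

Suppose that there is a heavy cell and that $\chi\geq1-j/2$. The total slack is at most $j/2$. So there are at most $12j$ heavy cells, and by \eqref{E:slack} each has $\eta+m/4\leq1+j/2$. Every cluster meets a block containing a side of a heavy cell, and two clusters never meet the same block. Hence there are no more clusters than sides of heavy cells. The number of cells, and the values of $m$ and $\eta$, are therefore bounded in terms of $j$.
\end{proof}

\begin{notation}
The \emph{weight} of a monomial $p_{w_1}\cdots p_{w_r}$ is $\sum_i\omega(|w_i|)$. A series has weight at most $j$ if all its monomials do. Since $\omega(n)+\omega(n')\leq\omega(n+n')$, a homogeneous element of degree $m$ has weight at most $\omega(m)$. The entries of $D$, $Q$ and $Q_0$ and the cumulants of $y$ have weight $0$.
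\end{notation}

\begin{proposition}\label{P:Gamma}
Let $M=\operatorname{diag}(D/\theta,B)$ and $M_0=\operatorname{diag}(0,B')$, where $B'_{ab,ce}=B_{ab,ec}$, and let $\mathbf M=M\otimes I+M_0\otimes\Pi$. Then
\[
\Gamma(h)=N\Big(\frac\Theta{144}-\frac\theta4\Tr(Bf_4)\Big)+\frac12\,h\cdot\mathbf Mh+\sum_{j\geq1}N^{1-j/2}\,\Gamma_j(h).
\]
Each $\Gamma_j$ is a polynomial over $\cA$ in averages. Its coefficients do not depend on $N$ and have weight at most $j$.
\end{proposition}

\begin{proof}
The exceptional diagrams with one fourfold cell give $-\frac\theta4(N-1)\Tr(Bf_4)$. The triangle cells on the triple $\{1,2,3\}$ add up to
\[
\theta N^{-1/2}\sum f_{abc}\big(y^a_{12}y^b_{23}y^c_{31}+y^a_{13}y^b_{32}y^c_{21}\big).
\]
This has mean and variance $0$, so the exceptional diagrams with four triangle cells give $\frac1{4!}\binom N3N^{-2}\Theta$. The other exceptional diagrams give $\frac12k_2(h\cdot\xi,h\cdot\xi)$. We have $k_2(\xi_i^a,\xi_j^b)=\delta_{ij}D_{ab}/\theta$, $k_2(\xi_i^a,\xi_j^{bc})=0$ and
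\[
k_2(\xi_i^{ab},\xi_j^{ce})=\delta_{ij}\Big(1-\frac1N\Big)B_{ab,ce}+\frac{1-\delta_{ij}}N\,B'_{ab,ce}.
\]
So this contribution is $\frac12h\cdot\mathbf Mh$ plus a linear combination of averages, which we put into $\Gamma_2$. The lower order parts of the first two contributions go into $\Gamma_2$ and $\Gamma_4$.

By Lemma \ref{L:finite}, all other diagrams contribute only to the powers $N^{1-j/2}$ with $j\geq1$, and finitely many contribute to each power. By Lemma \ref{L:slack}, such a diagram has weight at most $\sum_{\text{cells}}\omega(m)\leq2\sum\sigma\leq j$.
\end{proof}

\subsection{The Gaussian integral}

\begin{proof}[Proof of Theorem \ref{T:main} and of the bound in Theorem \ref{T:order}]
Let $h$ be a formal centred Gaussian vector with covariance $\mathbf Q$. The entries of $\mathbf Q$ have positive degree, so power series in $h$ can be integrated. By \eqref{E:split}, $\E\,e^{S(Y)}=\E\,e^{\Gamma(h)}$.

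We absorb the factor $e^{h\cdot\mathbf Mh/2}$ into the Gaussian law. This produces the constant $\det(1-\mathbf{MQ})^{-1/2}$ and a new Gaussian expectation $\E'$, with covariance $\mathbf Q(1-\mathbf{MQ})^{-1}$. A Schur complement gives $\det(1-MQ)=\Delta$. Put
\[
\Delta'=\det\big(1-(M+M_0)(Q+Q_0)\big).
\]
Since $\Pi$ is a projection of rank one,
\[
\det(1-\mathbf{MQ})=\Delta^{N-1}\Delta',\qquad\mathbf Q(1-\mathbf{MQ})^{-1}=K\otimes I+K_0\otimes\Pi.
\]
The entries of $K$ and $K_0$ lie in $\cA[1/\Delta,1/\Delta']$, have weight $0$, and do not depend on $N$.

Under $\E'$, the joint cumulant of $n$ products of averages is $N^{1-n}$ times a polynomial in $1/N$ and the entries of $K$ and $K_0$. To see this, expand it in Wick pairings that connect the $n$ products. Each pair contributes $K\delta_{ij}$ or $K_0/N$. Suppose that there are $t$ averages, that the pairs of the first kind merge their indices into $t'$ classes, and that there are $t_0$ pairs of the second kind. The power of $N$ is then $t'-t-t_0$, and connectedness gives $(t-t')+t_0\geq n-1$.

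It follows that
\[
\log\E'\exp\Big(\sum_{j\geq1}N^{1-j/2}\Gamma_j\Big)=\sum_{j\geq1}N^{1-j/2}\Lambda_j,
\]
where $\Lambda_j$ receives contributions only from the cumulants $k_n(\Gamma_{j_1},\dots,\Gamma_{j_n})$ with $j_1+\dots+j_n\leq j$. There are finitely many of these. So $\Lambda_j$ lies in $\cA[1/\Delta,1/\Delta']$ and has weight at most $j$. Altogether,
\[
\log\E\,e^{S(Y)}=N\Big(\frac\Theta{144}-\frac\theta4\Tr(Bf_4)-\frac12\log\Delta\Big)+\frac12\log\frac\Delta{\Delta'}+\sum_{j\geq1}N^{1-j/2}\Lambda_j.
\]

Insert this into Proposition \ref{P:reduce} and compare with Lemma \ref{L:gen}. We see that $\K^{(N)}$ is bounded. As it is rational in $N$, the terms with odd $j$ vanish. The coefficients of $N^2$ and $N$ give $F_0$ and $F_1$. For $k\geq2$ we get
\[
\theta F_k=\Lambda_{2k-2}+\mathbf 1_{k=2}\,\tfrac12\log(\Delta/\Delta').
\]
Only cells with $\omega(m)\leq2k-2$, that is with $m\leq4k$, enter $\Lambda_{2k-2}$. The construction uses the law of the entries only through $D$ and the cumulants of $y$. This proves Theorem \ref{T:main}.

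Finally, $F_0$ involves only words of length at most $2$, and for $k\geq1$ the series $F_k$ has weight at most $2k-2$. This is the bound in Theorem \ref{T:order}.
\end{proof}

\begin{remark}\label{R:necessary}
For real symmetric families with centred entries and finite moments, the last two conditions of Definition \ref{D:model} are necessary for all the $\alpha^{(N)}$ to be bounded. By taking linear combinations we may assume $d=1$. The identity $\alpha^{(N)}_{1,\dots,1}=N^{r/2-1}k_r(x_{11})$ forces the diagonal to be Gaussian. Then, with $n$ indices equal to $2$,
\[
\sum_{n\geq0}\frac{t^n}{n!}\,\alpha^{(N)}_{3,2,\dots,2}=\frac{(N-1)(N-2)}{N^{3/2}}\bigg(\frac{\E(xe^{2tx^2})}{\E(e^{2tx^2})}\bigg)^3.
\]
The coefficients are bounded only if all odd moments of $x$ vanish. We do not claim that the conditions are necessary for complex entries.
\end{remark}

\section{Characterization of the leading order}\label{S:lead}

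\subsection{Optimality of the exponent}

We finish the proof of Theorem \ref{T:order}. Let $d=1$, in the unitary or the real symmetric case. Write $p_n=\tr A^n$, and $p_\lambda=p_{m_1}\cdots p_{m_r}$ for $\lambda=(m_1,\dots,m_r)$.

Each $\K^{[k]}_\lambda$ is a polynomial in $C,\beta_2,\beta_4,\dots$. The law of $|x|^2$ on $[0,\infty)$ and the number $C\geq0$ can be chosen freely. So any finite set of these parameters ranges over a set with non-empty interior. It therefore suffices to find one monomial with a non-zero coefficient in $\K^{[k_*]}_\lambda$.

Fix a monomial $\fm$ in $C$ and the $\beta_{2n}$, and let $L$ be the number of its factors $\beta_{2n}$.

\smallskip
\noindent\textbf{Step 1. We bound the order of the coefficient of $\fm\,p_\lambda$ in $\log Z$.} We have $Z=\E\,e^{H(A,X)}$. Expand $\log Z$ in diagrams as in Section \ref{S:exp}, using now all the cells of $H(A,X)$. Formulas \eqref{E:chi} and \eqref{E:comp} still hold.

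A diagram contributing to $\fm\,p_\lambda$ has at most $r$ cells. It has $L$ blocks that are not made of loops, so $\#(\pi)$ is at most $L$ plus the number of components. Hence
\begin{equation}\label{E:top}
\chi\leq\chi_\lambda:=1+L+r-m/2.
\end{equation}
Equality requires $r$ cells with $\eta=0$, each supplying a single factor $p_{m_i}$. By the symmetry in Corollary \ref{C:haar}, the terms of this kind in $H(A,X)$ are
\[
\theta N^2\sum_{n\geq1}\frac{p_n}n\sum_{\nu\in\NC(n)}\Mob(\nu,1_n)\prod_{J\in\nu}\tr X^{|J|},
\]
where $\Mob$ is the M\"obius function of $\NC(n)$; see \cite{NS}.

Take polygons of lengths $m_1,\dots,m_r$. A \emph{gluing} $\hat\tau$ is a partition $\tau$ of their sides that connects them, with a marked pair for each factor $C$ of $\fm$ and an unmarked block of size $2n$ for each factor $\beta_{2n}$, together with a way of superposing the sides in each unmarked block.

For $\nu=(\nu_i)\in\prod_i\NC(m_i)$, make each block of $\nu_i$ into a polygon, in the inherited cyclic order. Identify the ends of superposed sides, and all four ends of each marked pair. Let the resulting graph have $v(\hat\tau,\nu)$ vertices and $c(\hat\tau,\nu)$ components. The graph of any diagram with these data is a quotient of this one. So the diagrams with equality in \eqref{E:top} correspond to the pairs $(\hat\tau,\nu)$ with
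\begin{enumerate}[label=(\alph*)]
\item $c(\hat\tau,\nu)=1+\sum_i(\#(\nu_i)-1)$;
\item $v(\hat\tau,\nu)=L+c(\hat\tau,\nu)$.
\end{enumerate}
By (b) the unmarked blocks are the edges of a forest. Each is thus crossed equally often in both directions, and its cumulant is $\beta_{2n}$. We conclude that the coefficient of $N^{\chi_\lambda}\fm\,p_\lambda$ is a positive multiple of
\begin{equation}\label{E:mob}
\sum_{\hat\tau}\ \sum_{\nu\text{ satisfying (a), (b)}}\ \prod_i\Mob(\nu_i,1_{m_i}).
\end{equation}

\smallskip
\noindent\textbf{Step 2. We show that the inner sum is $0$ or $1$.} Fix $\hat\tau$. Let $\mathcal G$ be the connected bipartite graph in which each side is an edge joining its original polygon to its block of $\tau$. Let $\varrho_i$ be the partition of the sides of the $i$th polygon generated by the pairs that lie on a common simple cycle of $\mathcal G$. Two parallel edges count as a cycle.

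Split the $i$th polygon vertex of $\mathcal G$ according to $\nu_i$, for each $i$. The cycle space of the new graph is a subspace of that of $\mathcal G$. Its codimension is the right side of (a) minus the left side. So (a) holds if and only if no cycle is broken, that is, if and only if $\nu_i\geq\varrho_i$ for all $i$.

We claim that $v-c$ is the same for all such $\nu$. One passes from $(1_{m_i})_i$ to $\nu$ by repeatedly cutting a polygon into two arcs and closing each arc. By (a), at each step the two arcs lie in different components. Consider the graph in which the cut has been made but the arcs are not yet closed. All its degrees are even, because all blocks have even size. The component of an arc is a union of that arc and of closed walks, so the two ends of the arc already coincide. Closing the arcs therefore changes nothing. Undoing the cut identifies two vertices in different components, which preserves $v-c$. This proves the claim.

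Let $\bar\varrho_i$ be the least non-crossing partition above $\varrho_i$. The inner sum of \eqref{E:mob} is thus either empty or a sum over the product of the intervals $[\bar\varrho_i,1_{m_i}]$. By the defining property of the M\"obius function, \eqref{E:mob} is the number of gluings that satisfy (b) for $\nu=(1_{m_i})_i$ and have $\bar\varrho_i=1_{m_i}$ for all $i$. We call these gluings \emph{irreducible}.

\smallskip
\noindent\textbf{Step 3. We construct an irreducible gluing when all $m_i\geq2$.} Call a polygon \emph{large} if $m_i\geq3$. Let $r'\geq1$ be the number of large polygons, and let $o$ be the number of those with odd length. Since $m$ is even, so is $o$.

Divide each large polygon into $\lceil m_i/2\rceil$ arcs, called \emph{legs}. Each leg has two sides, except for one leg with a single side when $m_i$ is odd. Name the legs, in cyclic order,
\[
l,\ e_1,\dots,e_t,\ l',\ e'_1,\dots,e'_t\qquad(t\geq0),
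\]
followed by an extra leg $l''$ if their number is odd. Form blocks as follows.
\begin{itemize}
\item[$\diamond$] Arrange the large polygons in a ring, with the odd ones in consecutive pairs. Merge $l'$ of each polygon with $l$ of the next. Within a pair of odd polygons, take the two merged legs to be the single sides, and mark this block. At least one block of the ring is unmarked; call it $J_0$.
\item[$\diamond$] In each polygon merge $e_j$ with $e_j'$.
\item[$\diamond$] Merge the extra legs in pairs. If one is left over, add it to $J_0$.
\item[$\diamond$] Add all polygons of length $2$ to $J_0$, each as one leg.
\end{itemize}
Superpose the sides so that every leg starts and ends at one central vertex, and the legs of each unmarked block go to a leaf of their own and back. The graph is a star with loops at its centre, so (b) holds. We let $\fm$ be the monomial of this gluing.

Sides of one polygon that lie in the same block are related by $\varrho_i$. The ring relates $l$ and $l'$. An extra leg is related to them too, since its block is joined to the ring by a path in $\mathcal G$ avoiding its polygon. Each $e_j\cup e'_j$ crosses $l\cup l'$. Hence $\bar\varrho_i=1_{m_i}$ for all $i$, and the gluing is irreducible.

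Let $\Omega=\sum_i\omega(m_i)$. The large polygons have $\Omega+2r'-o$ legs with two sides. Each unmarked block contains two of them, except that $J_0$ may contain three. So
\[
L=\lfloor\Omega/2\rfloor+r'-o/2,\qquad m/2-r=\Omega+r'-o/2.
\]
Thus $\chi_\lambda=1-\lceil\Omega/2\rceil=2-k_*$. By Lemma \ref{L:gen}, $\fm$ occurs in $\K^{[k_*]}_\lambda$.

\smallskip
\noindent\textbf{Step 4. We allow indices equal to $1$.} Consider $p_1^up_\mu$, where $\mu$ has $r_0$ parts, all at least $2$. By \eqref{E:shift}, apart from a multiple of $p_1^2$,
\[
\log Z=\sum_\lambda Z_\lambda\,\mathring p_\lambda.
\]
Here $\lambda$ has all parts at least $2$, and $Z_\lambda$ is the coefficient of $p_\lambda$ in $\log Z$. Now
\[
\mathring p_n=\sum_{j=2}^n\binom nj(-p_1)^{n-j}p_j-(n-1)(-p_1)^n.
\]
So if $p_1^up_\mu$ occurs in $\mathring p_\lambda$, then $\lambda$ has $r_0+j$ parts with $j\leq\lfloor u/2\rfloor$, and the coefficient has sign $(-1)^{u+j}$.

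Define $\lambda^*$ by adding $\lfloor u/2\rfloor$ parts $2$ to $\mu$ and, if $u$ is odd, increasing an odd part of $\mu$ by $1$. Such a part exists because $m$ is even. The monomial $p_1^up_\mu$ occurs in $\mathring p_{\lambda^*}$, and $\lambda^*$ has the same $k_*$ as $\mu$.

Take the monomial $\fm$ of Step 3 for $\lambda^*$. By \eqref{E:top}, only the $\lambda$ with $j=\lfloor u/2\rfloor$ contribute to $N^{2-k_*}\fm\,p_1^up_\mu$. By Step 2 all these contributions have the same sign, and that of $\lambda^*$ is not zero. This completes the proof of Theorem \ref{T:order}.\qed

\subsection{Mixed cumulants of independent matrices}

Put $\Phi=\Tr(Ts)+\ell$. This is a power series in $s$ that does not depend on $C$. Its coefficients are polynomials in the cumulants of $x$. A coefficient of degree $j$ in $s$ is homogeneous of degree $2j$ in $x$.

\begin{proof}[Proof of Theorem \ref{T:free}]
By independence $C$ is diagonal. So the mixed cumulants come from $\Phi(s)-\sum_a\Phi_a(s_{aa})$, where $\Phi_a$ is the series of $X_a$ alone.

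Suppose first that at most one $x^a$ is non-Gaussian. To compute $\Phi$ we may take $C=\Sigma_0:=\E(xx^*)$. The Gaussian matrices are then $\mathbb U_N$-invariant, so \eqref{E:Z} factors over the letters and the difference above vanishes. Hence, in general, each of its terms is divisible by some $\beta^a_{2n}\beta^b_{2n'}$ with $a\neq b$ and $n,n'\geq2$. By homogeneity such a term, if non-zero, has degree at least $n_a+n_b$ in $s$. Since $s_{ab}=p_{ab}-p_ap_b$, it contributes only to orders $r\geq n_a+n_b$. This proves that the condition is sufficient.

For the converse let
\[
W(t)=\log\phi(t)-\theta t^*\Sigma_0t=\sum_aW_a(t^a),\qquad V(t)=W(t)-\theta t^*(T-\Sigma_0)t.
\]
Here $W_a(t)=\sum_{n\geq2}\beta^a_{2n}|t|^{2n}/n!^2$ in the unitary case, and $W_a(t)=\sum_{n\geq2}\beta^a_{2n}t^{2n}/(2n)!$ in the real case. Write $g$ for $g_{12}$. By \eqref{E:psi},
\[
\psi(t)=\E\,e^{V(t+g)},\qquad\psi(0)=e^{\theta\ell},\qquad\nabla^2\psi(0)=0.
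\]
Regard the $\beta^a_{2n}$ as indeterminates, and let $\mathcal I$ be the ideal generated by those with $n\geq2$. For Gaussian $x$ we have $\Sigma=\Sigma_0(1-R\Sigma_0)^{-1}$, and so $T=\Sigma_0$. Hence the coefficients of $V$ lie in $\mathcal I$. Expanding $\log\psi(0)$ in cumulants gives
\begin{equation}\label{E:second}
\theta\Phi\equiv\theta\Tr(\Sigma_0s)+\E\,W(g)+\tfrac12\Var V(g)\pmod{\mathcal I^3}.
\end{equation}
The Hermite expansion of the variance, in real coordinates, is
\[
\Var V(g)=\sum_{n\geq1}\frac1{n!}\,\E\nabla^nV(g)\cdot\operatorname{Cov}(g)^{\otimes n}\,\E\nabla^nV(g).
\]
The terms with odd $n$ vanish. The term $n=2$ lies in $\mathcal I^3$, because $\E\nabla^2V(g)\equiv\nabla^2\psi(0)=0$ modulo $\mathcal I^2$. For $n\geq4$ we may replace $V$ by $W$.

So, for $a\neq b$, the terms of \eqref{E:second} of degree exactly $4$ in $s_{ab}$ are
\[
\tfrac14s_{ab}^4\,\E(\partial^2\bar\partial^2W_a)\,\E(\partial^2\bar\partial^2W_b)\qquad\text{or}\qquad\tfrac1{24}s_{ab}^4\,\E(W_a^{(4)})\,\E(W_b^{(4)})
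\]
in the unitary or the real case, respectively. Here
\[
\E(\partial^2\bar\partial^2W_a)=\sum_{n\geq2}\beta^a_{2n}\frac{s_{aa}^{n-2}}{(n-2)!},\qquad\E(W_a^{(4)})=\sum_{n\geq2}\beta^a_{2n}\frac{(s_{aa}/2)^{n-2}}{(n-2)!}.
\]
Let $n_a$ and $n_b$ be finite. The coefficient of $s_{ab}^4s_{aa}^{n_a-2}s_{bb}^{n_b-2}$ is homogeneous of degree $2n_a$ in $x^a$, of degree $2n_b$ in $x^b$, and of degree $0$ in the other coordinates. So it gets no contribution from $\mathcal I^3$. We obtain
\[
\K^{[0]}\big(ab,ab,ab,ab,\underbrace{aa,\dots,aa}_{n_a-2},\underbrace{bb,\dots,bb}_{n_b-2}\big)=c_\theta\,2^{n_a+n_b-4}\beta^a_{2n_a}\beta^b_{2n_b},
\]
with $c_1=3$ and $c_{1/2}=8$. This is a non-zero mixed cumulant of order $n_a+n_b$.

Finally, $n_a=\infty$ exactly when $x^a$ is Gaussian, since a Gaussian law is determined by its moments.
\end{proof}

\subsection{Computation of some free cumulants of low genus}\label{SS:low}

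We end with the unitary case for $d=1$. Write $\Phi(s)=\sum_{n\geq1}\delta_ns^n/(2^{n-1}n!)$. Since $s=p_2-p_1^2$, Theorem \ref{T:main} gives
\[
F_0=\frac C2\,p_1^2+\sum_{n\geq1}\frac{\delta_n}{n!}\Big(\frac{p_2-p_1^2}2\Big)^n.
\]
For $C=\beta_2$ this is \eqref{E:MM}. Terms in $\mathcal I^3$ have degree at least $6$ in $s$, so \eqref{E:second} gives
\[
\Phi=\sum_{n\geq1}\beta_{2n}\frac{s^n}{n!}+\frac{s^4}8(\beta_4+\beta_6s)^2+O(s^6).
\]
Thus $\delta_1=\beta_2$, $\delta_2=2\beta_4$, $\delta_3=4\beta_6$ and $\delta_4=8\beta_8+24\beta_4^2$, in agreement with \cite{MM}. The next value is $\delta_5=16\beta_{10}+480\beta_4\beta_6$.

In genus $\frac12$ we have $\Theta=6B^3f_3^4$, and so
\[
F_1=-\frac\ell2-\frac12\log\big(1-s(C-T)\big)-\frac12\log\big(1-B(f_4+Df_3^2)\big)-\frac{Bf_4}4+\frac{B^3f_3^4}{24}.
\]
Put $c=C-\beta_2$. Then $\ell=-\beta_4s^2/2+O(s^3)$, $T=\beta_2+\beta_4s+O(s^2)$, $B=\beta_4+O(s)$ and $D=c+O(s)$. For $r=1$ the only non-zero cumulants are $\K^{[1]}_2=c$ and $\K^{[1]}_4=\beta_4$, in agreement with \cite{EM,GM}. In higher orders we find, for example,
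\begin{gather*}
\K^{[1]}_{2,2}=2c^2-6\beta_4,\qquad\K^{[1]}_{3,1}=-3\beta_4,\qquad\K^{[1]}_{3,3}=9c\beta_4,\\
\K^{[1]}_{3,3,3,3}=81\beta_4^3+486c^2\beta_4^2,\qquad\K^{[1]}_{4,\dots,4}=\tfrac12\,4^r(r-1)!\,\beta_4^r,
\end{gather*}
where the last cumulant has $r\geq2$ indices.

As a check, a direct computation gives $\Var(\Tr X^2)=2(1-\frac1N)(\beta_4+\beta_2^2)+\frac2NC^2$. Its coefficient of $1/N$ equals $\K^{[1]}_{2,2}+4\K_4^{[1]}+4\K_2^{[0]}\K_2^{[1]}$, as \eqref{E:momcum} requires.

\end{document}
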